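# Necessary and sufficient conditions for the energy exchange fluctuation theorem with non-thermal asymptotic states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández-Gómez *et al.* extended the Jarzynski-Wójcik relation to open quantum systems with a non-thermal asymptotic state. Their sufficient condition combines almost complete memory loss with detailed balance, and they left open the search for a necessary condition. We prove that, for any finite spectrum, their condition is necessary as soon as the relation holds on an open set of initial populations. We then treat the harder case in which only thermal initial states are available and all levels are asymptotically populated. If the asymptotic state is thermal, the relation only requires that state to be stationary. If it is non-thermal, the condition is again necessary, with no exception for any three-level system or for any non-degenerate incommensurate spectrum. For commensurate spectra whose partition function has simple zeros, at most finitely many asymptotic states are exceptional, and we exhibit one for a spin 2. For every spectrum, the exceptions have measure zero.

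## I. Introduction

The energy $\Delta E$ absorbed by a small open system changes from one run of an experiment to the next, and its distribution depends on the whole dynamics. Exchange fluctuation theorems single out an average that does not. For two weakly coupled bodies prepared at different temperatures, Jarzynski and Wójcik [1] found that the exponential average of the heat, rescaled by the difference of inverse temperatures, equals one. The same identity holds for thermalizing quantum maps under detailed balance [2], and more generally when the transition probabilities preserve the Gibbs distribution [3].

A non-thermal steady state provides no second temperature. One can replace the energy by a non-equilibrium potential [4,5]. Alternatively, one can keep the energy and look for a time-independent scale factor $\eta^*$ such that

$$
\langle e^{-\eta^*\Delta E(t)}\rangle=1\qquad\text{for } t\ge t^*. \tag{1}
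$$

This second route has been followed for qubits [6], for repeatedly measured qutrits [7], and for a dissipative Maxwell demon in diamond [8]. Other recent extensions address baths with memory, through a time-dependent effective temperature [9] or through collisional models [10].

The most general result on Eq. (1) that we know of is due to Hernández-Gómez *et al.* [11]. They proved it under the detailed balance condition (DBC) together with a hypothesis $\mathcal I$ of almost complete memory loss. They asked for a necessary and sufficient condition, and noted that even a necessary one appeared hard to find.

In this paper we answer that question. For one fixed initial state, Eq. (1) is a single linear constraint on the transition probabilities and says little about them. As a fluctuation theorem, however, it should hold for a family of preparations, as it does in Refs. [1,11]. Theorem 1 characterizes the dynamics for which it holds on an open set of initial populations. Theorem 2, our main result, uses only the one-parameter family of Gibbs states and reveals a sharp difference between thermal and non-thermal asymptotic states. We also show by examples that exceptions occur outside its hypotheses. All results are analytical.

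## II. Energy scale factor for thermal and non-thermal initial states

We consider a finite-dimensional system with Hamiltonian $\mathcal H=\sum_{i=1}^nE_i\Pi_i$, where $0=E_1<\dots<E_n$ and $n\ge2$. The degeneracies are $g_i=\mathrm{Tr}\,\Pi_i$. The system starts in $\rho_0=\sum_iP_i\Pi_i/g_i$, with all $P_i>0$, and evolves under completely positive trace-preserving maps $\Phi_t$. No Markov property is assumed.

The two-point measurement scheme [12] gives

$$
P_{f|i}(t)=\frac{\mathrm{Tr}[\Pi_f\Phi_t(\Pi_i)]}{g_i},\qquad
\mathcal G(\eta,t)\equiv\langle e^{-\eta\Delta E(t)}\rangle=\sum_{i,f}P_iP_{f|i}(t)\,e^{-\eta(E_f-E_i)} .
$$

As in Ref. [11], we assume that $P_{f|i}(t)$ tends to a limit $q_f$ independent of $i$. We call $q$ *faithful* if all $q_f>0$. We call it *thermal* if $q_f\propto g_fe^{-\beta_\infty E_f}$ for some real $\beta_\infty$.

Suppose that $q$ is not concentrated on $E_1$ alone or on $E_n$ alone. Then $\mathcal G(\eta,\infty)$ is strictly convex and diverges as $\eta\to\pm\infty$. Hence $\mathcal G(\eta,\infty)=1$ has exactly one root $\eta^*\neq0$, unless the initial and asymptotic mean energies coincide. In that case we set $\eta^*=0$. Letting $t\to\infty$ shows that no other non-zero constant can satisfy Eq. (1).

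We introduce the matrices

$$
K_{fi}(t)=P_{f|i}(t)-\delta_{fi},\qquad R_{fi}=K_{fi}(\infty)=q_f-\delta_{fi}.
$$

They belong to the space $\mathcal K$ of real $n\times n$ matrices with vanishing column sums, which has dimension $n(n-1)$. We also define

$$
Z(a)=\sum_ig_ie^{-aE_i},\qquad Y(b)=\sum_fq_fe^{-bE_f},\qquad
\Psi_K(a,b)=\sum_{i,f}g_iK_{fi}\,e^{-aE_i-bE_f}.
$$

For a Gibbs initial state at inverse temperature $\beta$,

$$
\mathcal G(\eta,t)-1=\frac{\Psi_{K(t)}(\beta-\eta,\eta)}{Z(\beta)},\qquad \Psi_R(a,b)=Z(a)Y(b)-Z(a+b). \tag{2}
$$

**Lemma** [*Scale factor for Gibbs initial states*]: Let $q$ be faithful. There is a real-analytic function $a(b)$ on $\mathbb R$ such that $\eta^*(\beta)=b$ if and only if $\beta=a(b)+b$. If $q$ is thermal, then $a\equiv\beta_\infty$. Otherwise $a$ is not an affine function of $b$.

The proof is in Appendix A. The map $b\mapsto a(b)+b$ is thus a continuous bijection of $\mathbb R$. By analyticity, $\mathcal G(\eta^*,t)=1$ holds on an open interval of $\beta$ if and only if $K(t)$ lies in the subspace

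$$
\mathcal V=\{K\in\mathcal K:\ \Psi_K(a(b),b)=0\ \text{ for all } b\in\mathbb R\}. \tag{3}
$$

This subspace always contains $R$.

## III. Memory loss and partial resets

Hypothesis $\mathcal I$ of Ref. [11] requires $P_{f|i}(t)$ to take the same value for all $i\ne f$. For faithful $q$, its combination with the DBC, $P_{f|i}q_i=P_{i|f}q_f$, is equivalent to

$$
P_{f|i}(t)=\overline F(t)\,q_f\quad(f\neq i),\qquad\text{that is,}\qquad K(t)=\overline F(t)\,R. \tag{4}
$$

We call Eq. (4) a *partial reset*. For $0\le\overline F\le1$, it describes a system whose energy is redrawn from $q$ with probability $\overline F$ and is otherwise unchanged. It gives $\mathcal G(\eta,t)-1=\overline F(t)[\mathcal G(\eta,\infty)-1]$, and hence Eq. (1). This is the theorem of Ref. [11].

We call a faithful non-thermal $q$ *exceptional* if $\mathcal V\neq\mathbb RR$. Every element $K'$ of $\mathcal V$ can be realized physically. Let $\Lambda_t$ measure the energy and, on outcome $i$, prepare $\Pi_f/g_f$ with probability $q_f+\epsilon e^{-t}K'_{fi}$, where $\epsilon>0$ is small. Then

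$$
\Phi_t=e^{-t}\,\mathrm{id}+(1-e^{-t})\Lambda_t\quad\text{has}\quad K(t)=(1-e^{-t})(R+\epsilon e^{-t}K'). \tag{5}
$$

So $q$ is exceptional exactly when some dynamics relaxing to $q$ obeys Eq. (1) at all temperatures without being a partial reset.

## IV. Converse fluctuation theorems

Both theorems concern a single time $t$. Applying them at each $t\geq t^*$ characterizes Eq. (1).

**Theorem 1** [*Generic initial states*]: Let $q$ not be concentrated on $E_1$ alone or on $E_n$ alone. For any spectrum, the following are equivalent:

1. $\mathcal G(\eta^*,t)=1$ for all initial populations $\{P_i\}$ in some non-empty open subset of the probability simplex.
2. $\mathcal G(\eta^*,t)=1$ for all positive initial populations.
3. The dynamics is a partial reset at time $t$.

The proof is in Appendix B. For faithful $q$, both the DBC and hypothesis $\mathcal I$ are therefore consequences of the fluctuation relation.

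We now restrict the preparations to Gibbs states. The spectrum is *commensurate* if all $E_i$ are integer multiples of one energy, and *incommensurate* otherwise. A single irrational ratio of gaps makes it incommensurate.

**Theorem 2** [*Thermal initial states*]: Let $q$ be faithful, and let $J$ be any non-empty open interval of inverse temperatures.

**(a)** If $q$ is thermal, then $\mathcal G(\eta^*,t)=1$ for all $\beta\in J$ if and only if $\sum_iP_{f|i}(t)q_i=q_f$ for all $f$.

**(b)** If $q$ is non-thermal and not exceptional, then $\mathcal G(\eta^*,t)=1$ for all $\beta\in J$ if and only if the dynamics is a partial reset at time $t$. The set of exceptional $q$ is

- **(i)** empty if $n=3$;
- **(ii)** empty if the spectrum is non-degenerate and incommensurate;
- **(iii)** finite if the spectrum is commensurate and the complex zeros of $Z$ are simple;
- **(iv)** of Lebesgue measure zero for every spectrum.

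The proof is in Appendix C. Part (a) is elementary, and its "if" direction is known [3]. The substance lies in (i)–(iv). Case (iii) includes every non-degenerate equally spaced ladder.

The two parts differ sharply. For thermal $q$, the admissible matrices $K$ form a space of dimension $(n-1)^2$, and neither memory loss nor detailed balance is needed. In cases (i) and (ii), any departure of $q$ from the Gibbs family reduces this dimension to one.

**Corollary 1** [*Finite test and stability*]: Let $q$ be faithful, non-thermal and not exceptional, and set $m=n^2-n-1$. Every interval $J$ contains $\beta_1,\dots,\beta_m$ such that, for every dynamics relaxing to $q$ and every $t$,

$$
c_1\,d(t)\le\max_{l\le m}\big|\mathcal G(\eta^*,t)-1\big|_{\beta=\beta_l}\le c_2\,d(t),\qquad d(t)=\min_{F\in\mathbb R}\|K(t)-FR\|. \tag{6}
$$

The constants $c_1,c_2>0$ depend only on $\mathcal H$, $q$, the $\beta_l$ and the chosen norm. Fewer than $m$ initial states cannot certify a partial reset.

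Indeed, the linear functionals $K\mapsto\Psi_K(\beta-\eta^*,\eta^*)$, with $\beta\in J$, have common kernel $\mathbb RR$. We can therefore choose $m$ of them that form a basis of the dual of $\mathcal K/\mathbb RR$. Equation (6) is then the equivalence of two norms on this quotient. With fewer initial states, some $K'\notin\mathbb RR$ satisfies all the constraints, and Eq. (5) realizes it.

The next statement needs no assumption on the spectrum and also covers exceptional $q$.

**Corollary 2** [*A simple relaxation mode rules out the relation*]: Let $q$ be faithful and non-thermal, and let $\Phi_t=e^{t\mathcal L}$. Suppose that an algebraically simple eigenvalue $\lambda\ne0$ of $\mathcal L$ contributes to some $P_{f|i}(t)$. Then, for every $\beta$ outside a discrete set, Eq. (1) fails for every choice of $t^*$.

To see this, expand $K(t)$ in the linearly independent functions $t^le^{\mu t}$. The coefficient $M$ of $e^{\lambda t}$ has rank one, so $\Psi_M(a,b)=u(a)v(b)$ with non-zero exponential sums $u$ and $v$. Equation (1) requires $u(a(b))v(b)=0$ at $b=\eta^*(\beta)$. By the Lemma, $a$ is not constant, so this analytic function has only isolated zeros. The same argument applies to a repeated channel with a contributing simple eigenvalue other than $0$ and $1$.

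## V. Case studies

### A. Robustness for a driven spin qutrit

Consider levels $0,\pm\omega$ with transition probabilities invariant under $E\to-E$. This covers the demon of Refs. [8,11] with $\mathcal H=\omega S_x$, when the Kraus operators of each pulse are proportional to the identity or to $|m\rangle\langle m'|$ in the $S_z$ basis. In that model, complex conjugation followed by $e^{i\pi S_z}$ commutes with the dynamics and exchanges the levels $\pm\omega$.

Write $q=(s,1-2s,s)$ with $0<s<1/2$, and set $u=P_{0|\pm}$, $v=P_{\mp|\pm}$, $w=P_{\pm|0}$. With $Z(a)=1+2\cosh(a\omega)$, Appendix D gives the exact violation

$$
\mathcal G(\eta^*,t)-1=\frac{4\sinh^2(\eta^*\omega/2)}{Z(\beta)}\Big\{\big[v-s(u+2v)\big]Z(\beta-\eta^*)+w-v\Big\}. \tag{7}
$$

For non-thermal $q$, that is $s\neq1/3$, the factor $Z(\beta-\eta^*)$ varies with $\beta$. The relation then holds on an interval only if $v=w=s(u+2v)$, which is Eq. (4) with $\overline F=u+2v$.

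Reference [11] found a small violation in simulations that its experiment could not resolve. Equation (7) shows that the violation is linear in the departure from a partial reset and carries a prefactor quadratic in $\eta^*\omega$ when $\eta^*\omega$ is small.

### B. Exceptional asymptotic states

*An exception for a spin 2.* Take five non-degenerate equally spaced levels. Let $\varphi=(1+\sqrt5)/2$, $c=\varphi^{-2}$, and

$$
q=\tfrac15\big(c^2,\ 1,\ 3-2c^2,\ 1,\ c^2\big). \tag{8}
$$

This distribution is faithful and non-thermal, and Appendix D shows that it is exceptional. Thus "finite" cannot be replaced by "empty" in (iii), and incommensurability cannot be dropped in (ii).

*Degenerate levels.* Take two independent identical qutrits. Let each undergo a partial reset, with $0<\overline F<1$, to a faithful non-thermal distribution $(s_1,s_2,s_3)$. For Gibbs initial states, $\mathcal G$ is the square of the single-qutrit function, so Eq. (1) holds for the total energy.

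Starting from the ground level, the ratio $P_{f|1}/q_f$ equals $\overline F^2$ for the top level. For the first excited level it equals $\overline F^2+\overline F(1-\overline F)/s_1$. The pair therefore does not undergo a partial reset, and we obtain a continuum of exceptional states. So non-degeneracy cannot be dropped in (ii), nor can the simplicity of the zeros in (iii).

*Empty levels.* Take levels $0,\pm E,\pm E'$, and pump the pairs $\pm E$ and $\pm E'$ into the level $0$ at two different rates. Here $\eta^*=2\beta$, and the contributions of opposite levels to $\mathcal G-1$ cancel. Equation (1) holds without a partial reset, even for irrational $E/E'$. Faithfulness is thus needed in Theorem 2, although it is not needed in Theorem 1.

## VI. Conclusions

We have shown that the sufficient condition of Ref. [11] is also necessary whenever the fluctuation relation holds on an open set of initial populations. For faithful non-thermal asymptotic states, an interval of initial temperatures already forces the same conclusion, apart from the exceptions controlled by Theorem 2. In these cases no weaker sufficient condition exists. Conversely, measuring $\langle e^{-\eta^*\Delta E}\rangle$ at $n^2-n-1$ suitable temperatures tests both detailed balance and memory loss.

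Two questions remain open. We have not listed the exceptional states of a general commensurate spectrum. For spectra outside (i)–(iii), we have proved only that they have measure zero. It would also be of interest to extend the converse to measurement schemes that retain initial coherences.

## Appendix A: Proof of the Lemma

The thermal mean energy $U(a)=-Z'(a)/Z(a)$ has $U'<0$ and range $(0,E_n)$. Consider the equation

$$
\int_0^1U(a+\theta b)\,d\theta=-\frac{\ln Y(b)}{b}. \tag{A1}
$$

For $b\ne0$, it is equivalent to $Z(a+b)=Z(a)Y(b)$. At $b=0$, it states that $U(a)=\sum_fq_fE_f$. In both cases it says that $\eta^*(a+b)=b$.

The right-hand side is analytic and takes values in $(0,E_n)$. At fixed $b$, the left-hand side has negative derivative in $a$ and range $(0,E_n)$. The implicit function theorem gives a unique analytic solution $a(b)$.

The function $a$ equals a constant $\beta_\infty$ exactly when $Y(b)=Z(\beta_\infty+b)/Z(\beta_\infty)$ for all $b$, that is, when $q$ is thermal.

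It remains to exclude an affine $a$ with non-zero slope. For $b>0$, the ratio $Z(a+b)/Z(a)$ lies between $g_1/Z(a)$ and $g_1/Z(a)+e^{-bE_2}$. If $a(b)\to\pm\infty$ as $b\to+\infty$, this ratio tends to $1$ or $0$. But it equals $Y(b)$, which tends to $q_1\in(0,1)$. This is a contradiction. ∎

## Appendix B: Proof of Theorem 1

The implication $3\Rightarrow2$ was recalled in Sec. III, and $2\Rightarrow1$ is trivial. Assume statement 1 on an open set $\mathcal O$, and define

$$
u_i(\eta)=Y(\eta)-e^{-\eta E_i},\qquad v_i(\eta)=\sum_fK_{fi}(t)\,e^{-\eta E_f}.
$$

Then

$$
\mathcal G(\eta,\infty)-1=\sum_iP_ie^{\eta E_i}u_i(\eta),\qquad \mathcal G(\eta,t)-1=\sum_iP_ie^{\eta E_i}v_i(\eta). \tag{B1}
$$

Each level set of $\eta^*$ is a hyperplane section of the simplex. Countably many such sections cannot cover $\mathcal O$, so $\eta^*$ takes uncountably many non-zero values on $\mathcal O$.

Fix one such value $\eta$. The first linear form in Eq. (B1) is non-zero. By homogeneity, the second vanishes on a relatively open part of its kernel, so the two forms are proportional. Hence $v_iu_k=v_ku_i$ for uncountably many real $\eta$, and by analyticity for all complex $\eta$. It follows that $v_i=\lambda u_i$ for all $i$, with the meromorphic function

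$$
\lambda(\eta)=\frac{v_n(\eta)-v_1(\eta)}{1-e^{-\eta E_n}}. \tag{B2}
$$

*The function $\lambda$ is entire.* At a pole $\eta_0$, all $u_i$ would have to vanish. Then $e^{-\eta_0E_i}=1$ for all $i$, and so $v_i(\eta_0)=\sum_fK_{fi}=0$. The denominator of Eq. (B2) has only simple zeros, so there is no pole.

*The function $\lambda$ is bounded.* For $\mathrm{Re}\,\eta\ge1$, this is clear from Eq. (B2). For $\mathrm{Re}\,\eta\le-1$, it follows after dividing numerator and denominator by $e^{-\eta E_n}$. In the remaining strip the numerator is bounded, and the denominator is at least $1$ on the segments $\mathrm{Im}\,\eta=(2l+1)\pi/E_n$, $l\in\mathbb Z$. The maximum principle on the rectangles between these segments gives a uniform bound.

By Liouville's theorem, $\lambda$ is a constant $\overline F$, which is real. The functions $e^{-\eta E_f}$ are linearly independent, so $v_i=\overline Fu_i$ gives $K(t)=\overline FR$. ∎

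## Appendix C: Proof of Theorem 2

If $q$ is thermal, then $a\equiv\beta_\infty$ and

$$
\Psi_K(\beta_\infty,b)=Z(\beta_\infty)\sum_f(Kq)_f\,e^{-bE_f}.
$$

This vanishes identically exactly when $Kq=0$, which proves (a).

The equivalence in (b) follows from Eq. (3) and the definition of exceptional states. It remains to prove (i)–(iv). From now on $q$ is faithful and non-thermal, so $n\geq3$.

### 1. Reduction to an irreducibility problem

Let $\omega_1,\dots,\omega_r$ be a basis of the additive group generated by the energies. Write $E_i=k_i\cdot\omega$, so that the vectors $k_i-k_1$ generate $\mathbb Z^r$. The spectrum is commensurate exactly when $r=1$. In that case we take $0=k_1<\dots<k_n=N$.

In the variables $x_l=e^{-a\omega_l}$ and $y_l=e^{-b\omega_l}$, the function $\Psi_K$ becomes the Laurent polynomial

$$
\psi_K(x,y)=\sum_{i,f}g_iK_{fi}\,x^{k_i}y^{k_f}.
$$

In particular,

$$
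\psi_R=A(x)B(y)-A(xy),\qquad A(x)=\sum_ig_ix^{k_i},\qquad B(y)=\sum_fq_fy^{k_f},
$$

where $xy$ is the componentwise product.

Set $W_K=\psi_K$ if $r\ge2$. If $r=1$, set $W_K=\psi_K/(y-1)$, which is a polynomial because the columns of $K$ sum to zero. Irreducibility refers to complex Laurent polynomials, whose units are the monomials. We repeatedly use the classical fact that Newton polytopes add under multiplication.

**Claim.** *If $W_R$ is irreducible, then $q$ is not exceptional.*

We use Ax's theorem [13]: if analytic germs $f_1,\dots,f_m$ of one variable are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(f_1,\dots,f_m,e^{f_1},\dots,e^{f_m})$ has transcendence degree at least $m+1$ over $\mathbb C$.

Apply it to the $2r$ functions $-\omega_la(b)$ and $-\omega_lb$. A non-trivial rational relation among them would make $a$ affine, which the Lemma excludes. So along the curve $b\mapsto(a(b),b)$, the field $\mathbb C(a,b,x,y)$ has transcendence degree at least $2r+1$. Its subfield $\mathbb C(x,y)$ then has transcendence degree at least $2r-1$.

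The Laurent polynomials vanishing along the curve therefore form a prime ideal of height at most one. This ideal contains the irreducible $W_R$, so it is generated by $W_R$. Hence every non-zero $K\in\mathcal V$ satisfies $\psi_K=\psi_RD$ for a Laurent polynomial $D$.

Let $\Delta$ be the convex hull of the $k_i$. All entries of $R$ are non-zero, so $\psi_R$ has Newton polytope $\Delta\times\Delta$. This contains the Newton polytope of $\psi_K$. Thus $D$ is constant and $K\in\mathbb RR$, which proves the Claim.

### 2. Incommensurate spectra: proof of (ii)

Let $r\ge2$ and all $g_i=1$. We prove that $\psi_R$ is irreducible by first restricting it to a facet of $\Delta$.

After translating the $k_i$ and changing the basis of $\mathbb Z^r$, we may assume that their last coordinates range from $0$ to some $h\ge1$, and that those with last coordinate $0$ affinely span $\mathbb R^{r-1}$. Write $x=(x',\xi)$ and $y=(y',\tau)$, and set

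$$
A_0(x')=A(x',0),\qquad B=\sum_{m=0}^hB_m(y')\tau^m .
$$

Then

$$
\psi^0\equiv\psi_R|_{\xi=0}=A_0(x')\sum_{m=0}^hB_m(y')\tau^m-A_0(x'y'). \tag{C1}
$$

No non-unit factor of $A_0(x')$ divides $A_0(x'y')$, since the latter is not identically zero in $y'$ at any fixed $x'$ with non-zero components.

*Step 1: $A_0$ is not a monomial times a $p$-th power with $p\ge2$.* Suppose it is. Substitute $x'_l=z^{w_l}$, with integers $w_l$ that keep the exponents of $A_0$ distinct. Since $A_0$ has at least two terms, we obtain

$$
1+z^\nu+(\text{higher powers})=G(z)^p,\qquad G(0)=1,
$$

where $G$ is a polynomial and all coefficients on the left are $0$ or $1$. The reciprocals of the roots of the left-hand side are algebraic integers. Hence so are the coefficients of $G$. But the coefficient of $z^\nu$ in $G$ is $1/p$, a contradiction.

*Step 2: $\psi^0$ is irreducible as a polynomial in $\tau$ over $\mathbb C(x',y')$.* We use Dumas' theorem [14]: for a discrete valuation, the Newton polygon of a product is assembled from the edges of the polygons of its factors.

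Take an irreducible factor of $A_0(x')$, of multiplicity $\mu$, and the valuation it defines. In Eq. (C1), the constant coefficient has valuation $0$. Every other non-zero coefficient, including that of $\tau^h$, has valuation $\mu$. The Newton polygon is thus the single segment from $(0,0)$ to $(h,\mu)$.

A factor of degree $h'$ must therefore satisfy $h'\mu/h\in\mathbb Z$. If $0<h'<h$, the reduced denominator of $h'/h$ is at least $2$ and divides the multiplicity of every irreducible factor of $A_0$. This contradicts Step 1.

*Step 3: the coefficients of $\psi^0$ in $\tau$ have no common factor.* An irreducible common factor divides $A_0(x')B_h(y')$, so it depends on $x'$ alone or on $y'$ alone. In the first case it would divide both $A_0(x')$ and $A_0(x'y')$, which is impossible.

In the second case, take one of its zeros $y'_0$ with non-zero components. Then $A_0(x')B_0(y_0')=A_0(x'y_0')$ for all $x'$. Hence $(y'_0)^k=B_0(y'_0)$ for every exponent $k$ of $A_0$. These exponents affinely span $\mathbb R^{r-1}$, so all components of $y_0'$ have modulus one. This gives

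$$
1=|B_0(y_0')|\le B_0(1,\dots,1)<1,
$$

where the last inequality holds because $q$ gives positive weight to levels outside the facet. This is again a contradiction.

*Step 4: $\psi_R$ is irreducible.* Let $\psi_R=CD$, with $C$ and $D$ normalized to be polynomials in $\xi$ and $\tau$. By Steps 2 and 3, one factor, say $D$, becomes a monomial at $\xi=0$.

Now consider Newton polytopes in the variables $y$ only. Both $\psi_R$ and $\psi^0$ have polytope $\Delta$. So the polytope of $C|_{\xi=0}$ is a translate of $\Delta$, and it is contained in that of $C$. The polytope of $D$ is then a single point. Up to a monomial, $D$ depends on $x$ only.

At any zero $x_0$ of $D$ with non-zero components, $q_fA(x_0)=x_0^{k_f}$ for all $f$. Hence $x_0^{k_f-k_1}=q_f/q_1$, which determines $x_0$ uniquely. A non-monomial Laurent polynomial in $r\ge2$ variables has infinitely many such zeros. So $D$ is a monomial, and the Claim gives (ii).

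### 3. Commensurate spectra: proof of (iii)

For $r=1$, the polynomial $W_R$ has degree $N\geq2$ in $x$ and degree $N-1$ in $y$. We first show, without any assumption on the zeros of $Z$, that **every non-constant factor of $W_R$ involves both variables**.

- A factor $y-y_0$ would make $y_0$ a root of $[B(y)-y^{k_i}]/(y-1)$ for every $i$. It would then be a root of every $(y^{k_i}-1)/(y-1)$. This is impossible because $\gcd(k_i)=1$.
- A factor $x-x_0$ would give $q_fA(x_0)=g_fx_0^{k_f}$ for all $f$. Then every $x_0^{k_f}$ is positive, so $x_0>0$ and $q$ is thermal.

In particular, $W_R$ is irreducible if $N=2$.

Now let $N\ge3$, and assume that $Z$ has simple zeros, so that $A$ has $N$ distinct roots $\zeta$. At each root,

$$
W_R(\zeta,y)=-\frac{A(\zeta y)}{y-1}\equiv h_\zeta(y).
$$

This polynomial has degree $N-1$ and does not depend on $q$. For different roots, the $h_\zeta$ are not proportional. Indeed, $A(\zeta y)\propto A(\zeta'y)$ forces $(\zeta/\zeta')^{k_i}=1$ for all $i$, and hence $\zeta=\zeta'$.

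If $q$ is exceptional, the Claim gives a factorization $W_R=CD$ into non-constant factors. We order them so that $d=\deg_xC\le N/2$. Define the *pattern* of the factorization as $d$ together with the divisors $C(\zeta,\cdot)$ of $h_\zeta$, taken up to scalars. There are finitely many patterns. It suffices to show that three distinct exceptional states cannot share one.

Suppose they do, with factorizations $CD$, $C'D'$ and $C''D''$. These three products are pairwise coprime, because their differences are non-zero products of $A(x)$ with a polynomial in $y$.

*Step 1: linear dependence of the factors.* Let $\mathbf C(x)$ be the vector of coefficients of $C$ in $y$, and define $\mathbf C'$ and $\mathbf C''$ in the same way. The entries of $\mathbf C\wedge\mathbf C'$ have degree at most $2d\le N$ and vanish at all $N$ roots of $A$. They are not all zero, since $C$ and $C'$ are coprime. The same holds for $\mathbf C\wedge\mathbf C''$. Hence $2d=N$ and

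$$
\mathbf C\wedge\mathbf C'=A(x)\,\Omega',\qquad \mathbf C\wedge\mathbf C''=A(x)\,\Omega'',
$$

with constant, non-zero, decomposable bivectors $\Omega'$ and $\Omega''$.

The vectors $\mathbf C(x)$ lie in the plane of $\Omega'$ and in the plane of $\Omega''$. They span at least two dimensions, since $C$ is not a product of one-variable polynomials. Thus $\Omega''=\lambda\Omega'$ for some constant $\lambda$, and $C''-\lambda C'=\rho(x)C$ with $\rho$ rational.

As $C$ has no factor in $x$ alone, $\rho$ is a polynomial. Comparing degrees shows that it is constant. The same argument applies to $D$, which also has degree $N/2$ in $x$. We obtain

$$
C''=\rho C+\lambda C',\qquad D''=\sigma D+\mu D',
$$

where all four constants are non-zero by coprimality.

*Step 2: evaluation at the roots.* The common pattern gives $C'(\zeta,\cdot)=c_\zeta C(\zeta,\cdot)$ and $D'(\zeta,\cdot)=c_\zeta^{-1}D(\zeta,\cdot)$ for some $c_\zeta\neq0$. Since $C''D''$ also reduces to $h_\zeta$,

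$$
(\rho+\lambda c_\zeta)(\sigma+\mu/c_\zeta)=1 .
$$

This is a quadratic equation for $c_\zeta$, so the $c_\zeta$ take at most two values.

A given value $c$ occurs at most $N/2$ times, because $C'-cC$ is non-zero and has degree at most $N/2$ in $x$. So there are two values, each occurring $N/2$ times. Let $A_1(x)=\prod_{c_\zeta=c}(x-\zeta)$ for one of them. Then

$$
C'-cC=A_1(x)\,b_1(y),\qquad D'-c^{-1}D=A_1(x)\,b_2(y)
$$

for some polynomials $b_1$ and $b_2$.

At each of the other $N/2$ roots, these identities give $C(\zeta,\cdot)\propto b_1$ and $D(\zeta,\cdot)\propto b_2$. Hence $h_\zeta\propto b_1b_2$ at all of them. Since $N\ge3$ is even, there are at least two such roots. This contradicts the non-proportionality of the $h_\zeta$ and proves (iii).

### 4. Three levels: proof of (i)

If $E_3=2E_2$, then $N=2$. We have just seen that $W_R$ is irreducible in this case, so the Claim applies.

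Otherwise, let $K\in\mathcal V$ and $X(a)=(g_ie^{-aE_i})_{i=1}^3$. Since the columns of $K$ sum to zero,

$$
\Psi_K(a,b)=\sum_{f=2,3}(e^{-bE_f}-1)\,(KX(a))_f ,
$$

and the same formula holds for $R$. Both $\Psi_K$ and $\Psi_R$ vanish along the curve. For $b\ne0$, the determinant

$$
Q(X)=(KX)_2(RX)_3-(KX)_3(RX)_2
$$

must therefore vanish at $X=X(a(b))$.

The function $a(b)$ is not constant, so $Q(X(a))=0$ on an interval of $a$. When $E_3\neq2E_2$, the six sums $E_i+E_k$ with $i\le k$ are distinct. Hence the quadratic form $Q$ is identically zero.

The linear forms $(RX)_2$ and $(RX)_3$ are independent, so $Q\equiv0$ forces $(KX)_f=\overline F\,(RX)_f$ for $f=2,3$, with a single constant $\overline F$. The column sums then give $K=\overline FR$.

### 5. Arbitrary spectra: proof of (iv)

We use Bertini's theorem [15] in the following form. Suppose that some polynomials have no common factor, and that their ratios generate a field of transcendence degree at least two. Then their linear combinations are irreducible for all coefficients outside a proper algebraic subset.

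With $k_1=0$, write $W_R=\sum_fq_fW^{(f)}$. Here $W^{(f)}=A(x)y^{k_f}-A(xy)$, divided by $y-1$ when $r=1$.

A common irreducible factor of the $W^{(f)}$ divides all differences $W^{(f)}-W^{(1)}$. The polynomials $y^{k_f}-1$ have no common factor, apart from $y-1$ when $r=1$, which has been removed. So the factor divides $A(x)$, and then also $A(xy)$, which is impossible.

Next, consider the ratios

$$
\frac{W^{(3)}-W^{(1)}}{W^{(2)}-W^{(1)}}=\frac{y^{k_3}-1}{y^{k_2}-1},\qquad
\frac{W^{(1)}}{W^{(2)}-W^{(1)}}=\frac{1-A(xy)/A(x)}{y^{k_2}-1}.
$$

The first is a non-constant function of $y$ alone, and the second depends on $x$. They are therefore algebraically independent.

By Bertini's theorem and the Claim, the exceptional states lie in a proper algebraic subset of the simplex, which has measure zero. ∎

## Appendix D: Calculations for the case studies

### 1. Symmetric qutrit

The function $\mathcal G$ is unchanged by a shift of the energies, so we use the levels $0,\pm\omega$. Put $x=e^{-a\omega}$, $y=e^{-b\omega}$ and $Z(a)=1+x+x^{-1}$. Summing over the transitions gives

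$$
\Psi_K=\frac{y-1}{y}\Big\{(u+2v)(x^{-1}-xy)+(y-1)\big[vZ(a)+w-v\big]\Big\}.
$$

The matrix $R$ corresponds to $u=1-2s$ and $v=w=s$. For $y\neq1$, the condition $\Psi_R=0$ therefore reads $x^{-1}-xy=-s(y-1)Z(a)$. Substituting this into $\Psi_K$ and using Eq. (2) yields Eq. (7).

### 2. Exceptional state of a spin 2

Here $A(z)=1+z+z^2+z^3+z^4=\prod_\kappa(z^2+\kappa z+1)$, with $\kappa\in\{\varphi,-1/\varphi\}$. Let

$$
C(x,y)=xy+c(x+y)+1,
$$

which is irreducible because $c^2\ne1$. On the curve $C=0$ we have $x=-(cy+1)/(y+c)$. Using $c^2+1=3c$, we find

$$
(y+c)^2(x^2+\kappa x+1)=c\big[(3-\kappa)(y^2+1)+(4-3\kappa)y\big],
$$

$$
(y+c)^2(x^2y^2+\kappa xy+1)=c^2(y^4+1)+c(2-\kappa)(y^3+y)+(2-3c\kappa)y^2 .
$$

The product of the first expression over the two values of $\kappa$ is $5c^2A(y)$. The second expression equals $c^2A(y)$ for $\kappa=\varphi$. For $\kappa=-1/\varphi$ it equals $5B(y)$, with $q$ given by Eq. (8).

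Hence $A(xy)=A(x)B(y)$ on $C=0$. It follows that $W_R=CD$, where $D$ is real and has degree $3$ in $x$ and $2$ in $y$.

Since $C>0$ for $x,y>0$, the factor $D$ vanishes along the curve $b\mapsto(a(b),b)$. The equation $\psi_{K'}=(y-1)D$ then defines a matrix $K'\in\mathcal V$. It is non-zero and its last column vanishes, so it is not a multiple of $R$. The state (8) is therefore exceptional.
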